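\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Forms with flat Hessian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\def\qed{\ QED }
\def\d{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

The second derivatives of a form $f$ of degree $d$ on $\C^n$ define
a holomorphic metric on the open set where the Hessian determinant of
$f$ is nonzero. This paper determines when that metric is flat,
for all forms in three variables and for all nonsingular forms in any
number of variables. The problem comes from Wilson's work on K\"ahler
moduli \cite{Wilson}. Totaro showed that flatness is equivalent to the
hypersurface $\{f=1\}$ having constant curvature $-d^2/4$ in Wilson's
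normalization, and that for ternary forms it is equivalent to the
vanishing of the Clebsch covariant $S(f)$
(\cite{Totaro}, Corollary 2.3 and Theorem 3.1).

The obvious ternary forms with $S(f)=0$ are the sums
$\alpha(x,y)+\beta(z)$ and their limits. Dubrovin \cite{Dubrovin},
using work of Orlik and Solomon \cite{OS} on Shephard groups, found one
more, the Maschke sextic
$$F_6=x^6+y^6+z^6-10(x^3y^3+y^3z^3+z^3x^3).$$
Totaro asked whether it is the only exception (\cite{Totaro}, Questions
6.2 and 6.3). Building on Dolgachev and Kanev \cite{DK}, he proved that
there are no exceptions of degree at most 4. He also proved that in every
degree the obvious solutions make up an irreducible component of the
set of all solutions (\cite{Totaro}, Theorems 8.1 and 9.1).
We know of no later progress on the question.

We show that the answer is no, and that exactly one form was missing:
$$F_{12}=x^{12}+y^{12}+z^{12}+22(x^6y^6+y^6z^6+z^6x^6)
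+220x^3y^3z^3(x^3+y^3+z^3).$$
That is, a ternary form of any degree has $S(f)=0$ if and only if,
in suitable coordinates, it is $\alpha(x,y)+\beta(z)$,
$\alpha(x,y)+\beta(x)z$, $F_6$, or $F_{12}$ (Theorem \ref{ternary}).

In any number of variables, we show that a nonsingular form of degree
at least 3 has flat Hessian metric if and only if it is a sum, in
disjoint sets of variables, of forms in at most two variables and copies
of $F_6$, $F_{12}$ and $W_{12}$ (Theorem \ref{all}). Here $W_{12}$ is
the invariant of degree 12 of the Witting group in $GL(4,\C)$, which is
also covered by Dubrovin's construction. The form $F_{12}$ is the
restriction of $W_{12}$ to a mirror. Nonsingularity cannot be dropped
from this statement: in every degree at least 5, there are singular
forms on $\C^4$ with flat Hessian metric which are not even limits of
such sums (Lemma \ref{four}). We do not classify the singular forms in
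more than three variables.

The proofs start from the observation that, for a nonsingular form,
flatness forces the Hessian determinant to be a product of linear forms
(Theorem \ref{log}). The resulting arrangement of hyperplanes carries
flat logarithmic connections, like the Dunkl systems of
Couwenberg, Heckman and Looijenga \cite{CHL}. Classifying
all arrangements with such connections is an open problem even in the
plane; see de Borbon and Panov \cite{BPMY}. In our case, the form $f$
imposes enough extra conditions for a counting argument to produce
reflections of order 3 preserving $f$, and then the Shephard--Todd
classification applies. Section \ref{local} adapts the longitudinal and
transversal systems of \cite{CHL}. Producing new solutions of the WDVV
equations by restriction to mirrors is an idea used by
Feigin and Veselov for Coxeter groups \cite{FV}.
The first half of the proof of Lemma \ref{herm} follows
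de Borbon and Panov \cite{BP}.

\section{Conventions}
\label{conventions}

Throughout, $f$ is a form of degree $d\geq 3$ on $V=\C^n$. We write $g$
for its matrix of second derivatives, $\Hess(f)$ for the determinant of
$g$, and $\nabla f:V\arrow V^*$ for the gradient map. We call $f$
{\it flat} if $\Hess(f)$ is not identically zero and the metric $g$ is
flat. We call $f$ {\it nonsingular} if $\nabla f$ vanishes only at the
origin, and a {\it direct sum} if it is the sum of forms on two nonzero
complementary subspaces. Two forms are {\it equivalent} if they differ by
a linear change of coordinates. Subscripts denote derivatives, and the
variables $x,y,z$ are numbered $1,2,3$.

Suppose that $\Hess(f)\neq 0$. Define a commutative product on tangent
vectors by $g(X\circ Y,Z)=f_{XYZ}$. Then $X\circ Y=A_XY$, where $A$ is the
matrix of rational 1-forms $g^{-1}dg$. We have
$\tr A=d\log\Hess(f)$ and $dA=-A\wedge A$. For the Euler vector field
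$E$, the operator $A_E$ is the scalar $d-2$, and so
\begin{equation}
\label{euler}
(d-2)f_{XY}=(d-1)\,df(X\circ Y).
\end{equation}
The Levi-Civita connection of $g$ is $D+A/2$, where $D$ is the standard
connection on $V$. Its curvature is $-\frac{1}{4}A\wedge A$. Thus
$f$ is flat if and only if $A\wedge A=0$, or equivalently $A$ is closed.

For a function $f$ of $x,y$ and possibly $z$, put
$$B^{11}=f_{112}f_{222}-f_{122}^2,\quad
2B^{12}=f_{112}f_{122}-f_{111}f_{222},\quad
B^{22}=f_{111}f_{122}-f_{112}^2,$$
and $B^{21}=B^{12}$. Write $B_f(u)=\sum B^{ij}u_{ij}$ and
$B_f(u,w)=\sum B^{ij}u_iw_j$. These expressions are
$SL(2)$-equivariant; the first is the operator $T$ of \cite{Totaro},
section 9. The Clebsch covariant (\cite{Totaro}, section 3) is a sum of
products of four third derivatives, with each variable differentiated four
times in each product. Collecting terms in its definition gives
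\begin{equation}
\label{clebsch}
S(f)=f_{333}B_f(f_3)-B_f(f_{33},f_{33})+S'(f),
\end{equation}
where $S'$ does not involve $f_{333}$, and at least three factors in each
term of $S'$ contain a derivative with respect to $z$. A ternary form with
$\Hess(f)\neq 0$ is flat if and only if $S(f)=0$.

We use the theorem of Gordan and Noether \cite{GN} that a form in at most
four variables has nonzero Hessian unless it is equivalent to a form in
fewer variables.

\section{The poles of a flat Hessian metric}

In this section, we turn the flatness of a nonsingular form into a
divisibility condition.

\begin{lemma}
\label{pole}
Let $f$ be flat, and let $C\subset V$ be an irreducible component of
$\{\Hess(f)=0\}$ on which $\nabla f$ is generically an immersion. Then $C$
is a hyperplane, and $A$ has a simple pole along $C$ with constant nonzero
residue.
\end{lemma}

{\bf Proof. }Let $m$ be the multiplicity of $C$ in $\Hess(f)$, and work near
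a general point of $C$. The derivative of $\nabla f$ is $g$, so the kernel
of $g$ is a line transverse to $C$. Some column of the adjugate matrix of
$g$ is therefore a vector field transverse to $C$. Choose local
coordinates $(h,w_1,\ldots,w_{n-1})$ in which this vector field is $\d_h$ and
$C=\{h=0\}$. Then $\d_h\nabla f=O(h^m)$ and $g^{-1}=O(h^{-m})$. For
coordinate vector fields $X$ and $Y$, we have
$$X\circ Y=g^{-1}(XY\,\nabla f)-D_XY.$$
So $\d_h\circ\d_h$ has at most a simple pole, and $\d_h\circ\d_{w_i}$ is
holomorphic. Thus $A_{\d_h}$ has at most a simple pole, and its residue $R$
kills the tangent space to $C$.

Since $A$ is closed, $\d_hA_{\d_{w_i}}=\d_{w_i}A_{\d_h}$. The right side has
at most a simple pole, while the $h$-derivative of a function with a pole has
a pole of order at least 2. So $A_{\d_{w_i}}$ is holomorphic, and $R$ is
constant. Finally, $\tr R=m$ is not zero. So all tangent spaces of $C$ are
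equal to $\ker R$. \qed

\begin{lemma}
\label{expand}
Suppose that $\Hess(f)\neq 0$, and that $A$ has a simple pole with constant
residue $R\neq 0$ along a hyperplane $H=\{\ell=0\}$. Then $R=m\,v\otimes\ell$,
where $\ell(v)=1$ and $m\geq 1$ is the multiplicity of $H$ in $\Hess(f)$. In
linear coordinates such that $z=\ell$ and $\d_z=v$, we have
\begin{align}
\label{exp1}
f&=f_0+z^{m+2}u+O(z^{m+3}),\\
\label{exp2}
\Hess(f)&=(m+2)(m+1)z^mu\Hess(f_0)+O(z^{m+1}),
\end{align}
where $f_0$ and $u$ are forms on $H$, and $u\Hess(f_0)\neq 0$.
\end{lemma}

{\bf Proof. }Since the product is commutative, $R$ kills $H$. Since $A$ has a
pole, $\Hess(f)$ vanishes on $H$, and $\tr R$ is its multiplicity. This gives
the form of $R$. Since $dg=gA$ has no pole, $g(v,\cdot)=0$ on $H$. So
$f=f_0+z^pu+O(z^{p+1})$ with $p\geq 3$ and $u\neq 0$. Now $v\circ v-(m/z)v$ is
regular along $H$, and $g(v,\cdot)=O(z^{p-2})$. The terms of order $p-3$ in
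$f_{zzz}=g(v\circ v,v)$ give that $p-2=m$. Formula (\ref{exp2}) follows by
expanding the determinant, and its leading term is nonzero by the
definition of $m$. \qed

\begin{theorem}
\label{log}
For a form $f$ with $\Hess(f)\neq 0$, the following are equivalent.

(a) $f$ is nonsingular and flat.

(b) $A=\sum_H R_H\,d\ell_H/\ell_H$ for finitely many hyperplanes
$H=\{\ell_H=0\}$ and nonzero constant matrices $R_H$.

(c) $\Hess(f)$ is a constant times a product $\prod_H\ell_H^{m_H}$ over distinct
hyperplanes, and for each $H$ there is a vector $v_H$ with $\ell_H(v_H)=1$ such
that $\ell_H^{m_H+1}$ divides $\d f/\d v_H$.

When these hold, $R_H=m_HP_H$ with $P_H=v_H\otimes\ell_H$, and the restriction of
$f$ to each $H$ is nonsingular and flat.
\end{theorem}

{\bf Proof. }Suppose that $A$ has simple poles with constant residues $R_H$
along hyperplanes $H$, and no other poles. Then (b) holds, because the
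difference of its two sides has polynomial coefficients of degree $-1$. If $f$ is
nonsingular, then $\nabla f$ is a finite map. So (a) implies (b) by Lemma
\ref{pole}. Also, (b) implies (c) by Lemma \ref{expand}.

Assume (c), and take coordinates on $V$ starting with $z=\ell_H$, such that
$\d_z=v_H$. Then $g=\Lambda G$, where $\Lambda$ is the diagonal matrix
$(z^{m_H},1,\ldots,1)$, and $G$ is a polynomial matrix which is block diagonal and
generically invertible on $H$. So $A=G^{-1}(\Lambda^{-1}d\Lambda)G+G^{-1}dG$ has
a simple pole along $H$ with residue $m_HP_H$. This proves (b).

Assume (b). Then $A$ is closed, so $f$ is flat. The form $f_0=f|_H$ has nonzero
Hessian by Lemma \ref{expand}. Since $g(v_H,\cdot)=0$ on $H$, the product
defined by $f_0$ is $(1-P_H)(X\circ Y)$. So the matrix of 1-forms attached to
$f_0$ is the restriction to $H$ of
\begin{equation}
\label{restr}
\sum_{H'\neq H}(1-P_H)R_{H'}\,d\ell_{H'}/\ell_{H'}.
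\end{equation}
Thus $f_0$ satisfies (b), and it is nonsingular and flat by induction on $n$
(the case $n=1$ being clear). A nonzero singular point of $f$ would satisfy
$g(E,\cdot)=0$. It would therefore lie on some $H$, and be a singular point of
$f|_H$. So $f$ is nonsingular. \qed

We call these $H$ the {\it hyperplanes of }$f$, and $m_H$ the {\it weight} of
$H$. Evaluating (b) on $E$ gives that
\begin{equation}
\label{sum}
\sum_H m_HP_H=d-2.
\end{equation}

\section{Three exceptional forms}

We now check the examples and state the classification. We need the
following classical facts (\cite{ST}, \cite{Maschke}, \cite{AD}). For $n\geq 3$,
the only finite irreducible subgroups of $GL(n,\C)$ generated by reflections of
order 3 are, up to conjugacy, the group $G_{25}\subset GL(3,\C)$ of order 648 and
the Witting group $G_{32}\subset GL(4,\C)$. The group $G_{32}$ has 40 mirrors, and
its basic invariants have degrees 12, 18, 24, 30. Let $W_{12}$ be the first of
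them. The basic invariants of $G_{25}$ are $F_6$, a form of degree 9, and
$$C_{12}=(x^3+y^3+z^3)\big((x^3+y^3+z^3)^3+216x^3y^3z^3\big).$$
The 12 mirrors of $G_{25}$ form one orbit. They are the coordinate lines in $\P^2$
and the lines $x+\omega^iy+\omega^jz=0$, where $\omega^3=1$, $\omega\neq 1$. Each
mirror contains exactly three points which lie on four mirrors. The points on exactly
two mirrors form the orbit of $(1,0,0)$. One computes that
$6F_{12}=F_6^2+5C_{12}$, and so $F_{12}$ is an invariant of $G_{25}$.

\begin{lemma}
\label{examples}
The forms $F_6$, $F_{12}$ and $W_{12}$ are nonsingular and flat.
\end{lemma}

{\bf Proof. }Each is an invariant of an irreducible group, and so has nonzero
Hessian by Gordan--Noether. We check condition (c) of Theorem \ref{log}. If
$\ell(v)=1$ and $\ell^{m+1}$ divides $\d f/\d v$, then $\ell^m$ divides
$\Hess(f)$. This holds with $m=1$ for the mirror of any reflection of order 3
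preserving $f$. Since $\Hess(F_6)$ has degree 12 and $\Hess(W_{12})$ has degree 40,
the mirrors account for the whole Hessian in these two cases.

For $F_{12}$, consider the line $x=y$ and the vector $(1,-1,0)$. The polynomial
$F_{12}(t+\epsilon,t-\epsilon,z)$ is even in $\epsilon$. The coefficient of
$\epsilon^2$ in $(1+\epsilon)^a(1-\epsilon)^b$ is $((a-b)^2-a-b)/2$, which is zero
for $\{a,b\}=\{6,3\}$. So the coefficient of $\epsilon^2$ in $F_{12}$ is
$$(2\cdot 66-22\cdot 6)t^{10}+(44\cdot 15-220\cdot 3)t^4z^6=0.$$
Thus the divisibility holds with $m=2$ for this line. By symmetry, it holds for all
nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$. Together with the 12 mirrors, these
account for the degree $30=12+2\cdot 9$ of $\Hess(F_{12})$. \qed

\begin{theorem}
\label{ternary}
A complex ternary form has Clebsch covariant zero if and only if it is equivalent to
$\alpha(x,y)+\beta(z)$, $\alpha(x,y)+\beta(x)z$, $F_6$, or $F_{12}$.
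\end{theorem}

Totaro showed that the forms of the first two types make up the closure $Y$ of the
set of forms of the first type, and that they have $S(f)=0$ (\cite{Totaro}, sections
6 and 7). This includes all forms of degree at most 2. With Lemma \ref{examples},
that proves one direction of the theorem. The other is proved in section
\ref{singular} for singular forms, and in section \ref{smooth} for nonsingular forms.

\begin{corollary}
The set of ternary forms of degree $d$ with $S(f)=0$ is irreducible unless $d$ is 6 or
12. In those two degrees it has exactly two irreducible components, $Y$ and the
closure of the orbit of $F_d$. In particular, Questions 6.2 and 6.3 of \cite{Totaro}
have a negative answer.
\end{corollary}

{\bf Proof. }We only have to see that $F_6$ and $F_{12}$ are not in $Y$, since
$Y$ is a component by \cite{Totaro}, Theorem 9.1. The forms
$\alpha(x,y)+\beta(x)z$ are singular. The Hessian of $\alpha(x,y)+z^d$ is divisible
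by $z^{d-2}$, whereas the lines of $F_6$ and $F_{12}$ have weight at most 2. \qed

\begin{theorem}
\label{all}
A nonsingular complex form of degree $d\geq 3$ is flat if and only if it is equivalent
to a sum, in disjoint sets of variables, of forms in at most two variables, copies of
$F_6$ (if $d=6$), and copies of $F_{12}$ and $W_{12}$ (if $d=12$).
\end{theorem}

This is proved in section \ref{higher}.

\section{Singular plane curves with vanishing Clebsch covariant}
\label{singular}

The equation $S(f)=0$ is closed and $GL(3)$-invariant. So it passes to the initial form
of $f$ with respect to any weights on the variables. The following lemma then gives
strong restrictions on the Newton polygon of $f$.

\begin{lemma}
\label{newton}
Suppose that $S(f)=0$ and $f=f_0(x,y)+z^cu(x,y)+O(z^{c+1})$ with $c\geq 2$. Let
$B=B_{f_0}$. Then
\begin{equation}
\label{ode}
(c-2)uB(u)=(c-1)B(u,u).
\end{equation}
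If the terms of lowest order in $x$ in $f_0$ and $u$ are nonzero multiples of $x^ay^b$
and $x^iy^j$, with $a,b\geq 1$, then $(b-1)i=(a-1)j=0$.
\end{lemma}

{\bf Proof. }By (\ref{clebsch}), the coefficient of $z^{2c-4}$ in $S(f)$ is $c^2(c-1)$
times the difference of the two sides of (\ref{ode}). For the second statement, we can
replace $f_0$ and $u$ by the two monomials. Then $B$ is a nonzero multiple of
$x^{2a-4}y^{2b-4}$ times the operator
$$b(b-1)x^2\d_x^2-2(a-1)(b-1)xy\,\d_x\d_y+a(a-1)y^2\d_y^2.$$
So (\ref{ode}) becomes
$$(b-1)i^2+(a-1)j^2+\big((b-1)i-(a-1)j\big)^2+(c-2)\big(b(b-1)i+a(a-1)j\big)=0,$$
in which every term is nonnegative. \qed

In particular, if $y^b\varphi(x,z)$ has Clebsch covariant zero and $b\geq 1$, then
$\varphi$ is a power of a linear form. Otherwise we could choose $x$ and $z$ so that
$\varphi=x^a+x^{a-c}z^c+O(z^{c+1})$ with $a\geq c\geq 2$, contrary to the lemma. It
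follows that no vertex of the Newton polygon of a solution involves all three variables.

\medskip
{\bf Proof of Theorem \ref{ternary} for singular forms. }Suppose that $f$ is singular,
$S(f)=0$, and $f$ is not in $Y$. Then $\Hess(f)\neq 0$, and $f$ is flat.

{\it Step 1: the singular points.} Put any singular point at $p=(0,1,0)$. Let $a\geq 2$
be its multiplicity, and let $b=d-a\geq 1$. By the remark above, we can assume that $f$
is $x^ay^b$ plus terms of lower degree in $y$. Since $f$ is not in $Y$, we have $b\geq 2$.
Adding a multiple of $z$ to $y$, we can also assume that $x^ay^{b-1}z$ does not occur in
$f$. Among the monomials $x^iy^jz^l$ of $f$ with $l>0$, consider those for which $(i-a)/l$
is smallest. Together with $x^ay^b$, they make up an edge of the Newton polygon. Let
$x^iy^jz^c$ be the one with the smallest power of $z$.

Suppose that $c=1$. Then $r=b-j$ is at least 2, and the monomials on the edge have the form
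$x^{a+l(r-1)}y^{b-lr}z^l$. The last one, say with $l=k$, is a vertex, and so $b=kr$. Apply
Lemma \ref{newton} at that vertex, with $y$ and $z$ exchanged. The next monomial on the edge
is divisible by $xy^2$, so the lemma gives that $k=1$. Thus every monomial $x^iy^jz^l$ of $f$
with $l>0$ has $i\geq a+l(b-1)\geq d-1$. So $f=\alpha(x,y)+\beta(x)z$, a contradiction.

So $c\geq 2$, and Lemma \ref{newton} gives that $i=j=0$. Thus, at every singular point,
we can write
\begin{equation}
\label{sing}
f=z^d+x^ay^b+\text{terms of higher weight},\qquad a,b\geq 2,
\end{equation}
where $x,y,z$ have weights $d,0,a$. It follows that the curve $f=0$ is reduced and contains
no line.

{\it Step 2: the Hessian curve is a union of lines.} Let $C=\{h=0\}\subset V$ be a component
of $\{\Hess(f)=0\}$ to which Lemma \ref{pole} does not apply. Then $\nabla f$ maps $C$ into
the span of a single linear form $\xi$, and not to zero since $f$ is reduced. If $\xi$
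vanished on $C$, then by the Euler identity the curve $f=0$ would contain a line. So $\xi$ is
not zero on $C$, and the Euler identity shows that the differential of $f/\xi^d$ vanishes at
the points of $C$. After scaling $\xi$, we get that $f=\xi^d+G$, where $G\neq 0$ is divisible
by exactly $k\geq 2$ factors of $h$. (The first term is present because $f$ is reduced.)

Suppose that $C$ is not linear. Take $z=\xi$, and put a general point of $C$ at $(0,0,1)$
with tangent line $y=0$. For the weights $1,2,0$ on $x,y,z$, we can arrange that the initial
form of $G$ is a multiple of $G^0=z^{d-2k}(yz-x^2)^k$. By (\ref{clebsch}),
$$S(f)=S(G)+d(d-1)(d-2)z^{d-3}B_G(G_3).$$
The first term has weight at least $8k-12$. The part of weight $6k-12$ in $B_G(G_3)$ is a
nonzero multiple of $B_{G^0}(G^0_3)$. At $x=0$, $z=1$, this equals
$$G^0_{112}\big(G^0_{222}G^0_{113}-G^0_{112}G^0_{223}\big)=-4k^3(k-1)^2(d-2)y^{3k-6},$$
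which is not zero. This contradicts $S(f)=0$. So every component of the Hessian curve is a
line, and either Lemma \ref{pole} applies to it or $f$ restricts on it to a $d$th power.

{\it Step 3.} In the coordinates (\ref{sing}), the initial form of $\Hess(f)$ is a nonzero
multiple of $x^{2a-2}y^{2b-2}z^{d-2}$. So the line $x=0$ has multiplicity $2a-2$ in $\Hess(f)$,
and the other lines through $p$ have total multiplicity $d-2$. Let $H$ be one of those, of
multiplicity $m$. The form $f|_H$ vanishes at $p$ to order exactly $a$, so it is not a $d$th
power. Thus Lemmas \ref{pole} and \ref{expand} apply to $H$. Take new coordinates as in Lemma
\ref{expand}, still with $p=(0,1,0)$. The restriction of $\Hess(f)/z^m$ to $H$ vanishes at $p$
to order $(2a-2)+(d-2-m)$, and $\Hess(f_0)$ vanishes there to order $2a-2$. By (\ref{exp2}), $u$
is a multiple of $x^{d-2-m}$. Since $b\geq 2$, Lemma \ref{newton} gives that $m=d-2$. So
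$f=f_0(x,y)+\beta(z)$, a contradiction. \qed

\section{Restriction and localization}
\label{local}

In this section, $f$ is a nonsingular flat form in any number of variables. An {\it
intersection} means an intersection of some hyperplanes of $f$. An intersection of codimension 2
is {\it double} if it lies in exactly two of the hyperplanes, and {\it multiple} otherwise. Two
hyperplanes are {\it adjacent} if their intersection is multiple. An intersection $K$ is {\it
connected} if the hyperplanes containing $K$ form a connected graph under adjacency. Put
$R_K=\sum_{H\supset K}m_HP_H$, and let $N_K$ be the span of the vectors $v_H$ for $H\supset K$.

\begin{lemma}
\label{localize}
(i) If $H\cap H'$ is double, then $v_H\in H'$ and $v_{H'}\in H$.

(ii) Let $K\neq 0$ be a connected intersection of codimension $k$, and let
$m_K=\frac{1}{k}\sum_{H\supset K}m_H$. Then $V=K\oplus N_K$, and $R_K$ is $m_K$ times the
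projection onto $N_K$.

(iii) For a general point $p$ of such a $K$, let $f_K$ be the term of lowest order in
$f(p+y)-f(p)$, for $y\in N_K$. Then $f_K$ is a nonsingular flat form of degree $m_K+2$. Its
hyperplanes are the $H\cap N_K$ for $H\supset K$, with the same $m_H$ and $v_H$.

(iv) The form $f$ is a direct sum if and only if the intersection $0$ is not connected. If $f$ is
not a direct sum, then the group of linear maps preserving $f$ is finite.
\end{lemma}

{\bf Proof. }For any intersection $K$, the leading term of $A\wedge A=0$ at a general point of $K$
says that $A_K\wedge A_K=0$, where $A_K=\sum_{H\supset K}m_HP_H\,d\ell_H/\ell_H$. Contracting with
$E$ shows that $R_K$ commutes with $P_H$ for all $H\supset K$. For a double intersection this says
that $P_H$ and $P_{H'}$ commute, which gives (i). In general, it says that $\ell_H$ and $v_H$ are
left and right eigenvectors of $R_K$ with the same eigenvalue. Three pairwise independent
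eigenvectors in a plane have the same eigenvalue. So, if $K$ is connected, $R_K$ acts on $V/K$ as a
scalar, which is $m_K>0$ by taking traces. Since $R_K$ kills $K$ and has image in $N_K$, (ii) follows.

Let $j$ be the degree of $f_K$. The divisibility in Theorem \ref{log}(c) shows that $j\geq 3$, and it
is inherited by $f_K$. For $Y,Z\in N_K$, at the point $p+y$, we have $y\circ Y=m_KY+O(|y|)$ and
$g(\cdot,Z)=O(|y|^{j-2})$. The terms of order $j-2$ in $f_{yYZ}=g(y\circ Y,Z)$ give that $j-2=m_K$.
Expanding the determinant,
$$\Hess(f)(p+y)=\Hess(f|_K)(p)\Hess(f_K)(y)+O(|y|^{km_K+1}).$$
The term of order $km_K$ on the left is a nonzero multiple of $\prod_{H\supset K}\ell_H(y)^{m_H}$. So
$f_K$ satisfies Theorem \ref{log}(c), proving (iii).

In a direct sum, hyperplanes from different summands are not adjacent. Conversely, suppose that the
hyperplanes fall into two classes with no adjacency between them. Let $V_1$ and $V_2$ be spanned by the
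vectors $v_H$ of the two classes. By (i) and (\ref{sum}), $V=V_1\oplus V_2$ and $V_1\circ V_2=0$. So $f$
is a direct sum by (\ref{euler}). Finally, a linear map preserving $f$ permutes the hyperplanes. If it
preserves each one and $0$ is connected, then it is a scalar, as above, and hence a $d$th root of unity.
\qed

\begin{lemma}
\label{restrict}
Let $H$ be a hyperplane of weight $m$, and expand $f$ as in (\ref{exp1}). The hyperplanes of $f_0$ are
the intersections $L\subset H$ of codimension 2 in $V$. The weight of $L$ is $m_{H'}$ if $L=H\cap H'$ is
double, and $m_L$ if $L$ is multiple. The form $u$ vanishes exactly on the multiple ones, to order
$m_L-m>0$. If $f$ is not a direct sum, then $m_K<d-2$ for every connected intersection $K\neq 0$.
\end{lemma}

{\bf Proof. }By (\ref{restr}), the weight of $L$ is $\tr((1-P_H)R_L)$, which has the stated values. The
orders of vanishing of $u$ then follow from (\ref{exp2}). If $m_L$ were equal to $m$, then (\ref{exp1})
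would make the binary form $f_L$ a sum of two powers, whose Hessian has only two roots. So $m_L>m$.

The degree of $u$ gives that $d-2-m=\sum(m_L-m)$, summed over the multiple $L\subset H$. For a connected
$K\subset H$, the same formula for $f_K$ says that $m_K-m$ is the part of this sum with $L\supset K$. If
$f$ is not a direct sum, we can choose $H\supset K$ adjacent to a hyperplane that does not contain $K$.
Then $m_K<d-2$. \qed

\section{Binary forms}
\label{binary}

In this section, $\varphi$ is a nonsingular binary form of degree $M+2\geq 3$ which is not a sum of two
powers. It is flat (\cite{Totaro}, Lemma 6.1). Let $\nu$ be the number of distinct roots of
$\Hess(\varphi)$; their weights add up to $2M$. By (\ref{exp1}), for each root of weight $m$ there are
{\it adapted coordinates} in which
$$\varphi=y^{M+2}+x^{m+2}y^{M-m}+O(x^{m+3}),\qquad m<M.$$

\begin{lemma}
\label{plucker}
(i) We have $2\nu\geq M+6$, and $\nu\geq m+3$ for every weight $m$. In particular, $\nu\geq 4$ and
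$M\geq 2$. If $\nu\leq 5$, then the list of weights is $(1,1,1,1)$, $(2,1,1,1,1)$, or $(2,2,2,1,1)$.

(ii) Let $\chi\neq 0$ be a homogeneous rational function of degree $j$ with $B_\varphi(\chi)=0$. Then the
order of $\chi$ at a root of weight $m$ is $0$ or $1+m(j-1)/M$.
\end{lemma}

{\bf Proof. }In adapted coordinates, setting $y=1$, we compute that
$$B^{11}=c(M-m)x^m+\cdots,\qquad 2B^{12}=-cmx^{m-1}+\cdots,\qquad B^{22}=c'x^{2m}+\cdots,$$
where $c\neq 0$ and $c'=-(m+2)^2(m+1)(M-m)M\neq 0$. If $\chi$ has order $k$, the lowest term of
$B_\varphi(\chi)$ gives that $(M-m)k(k-1)=mk(j-k)$. This is (ii).

Divide the three forms $B^{ij}$, of degree $2M-2$, by $\prod\ell_H^{m_H-1}$. We get a 3-dimensional space
of forms of degree $\nu-2$, with orders of vanishing $0,1,m+1$ at a root of weight $m$. So $m+1\leq\nu-2$.
The Wronskian of this space is a nonzero form of degree $3(\nu-4)$ which vanishes to order $m-1$ at that
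root. So $3(\nu-4)\geq 2M-\nu$. The rest of (i) follows, since the sum of the weights is even. \qed

\begin{lemma}
\label{small}
Suppose that $\C^2$ has a Hermitian inner product such that $v_H$ is orthogonal to $H$ for every root $H$.

(i) If $M=2$, then $\varphi=y^4+x^3y$ in adapted coordinates at any root.

(ii) If the weights are $(2,2,2,1,1)$, then the two roots of weight 1 are orthogonal.
\end{lemma}

{\bf Proof. }(i) We have $\varphi=y^4+x^3y+cx^4$, with orthogonal coordinate axes, and
$\Hess(\varphi)=9x(8y^3+16cxy^2-x^3)$. Let $(1,t)$ be one of the other three roots; clearly $t\neq 0$. The
vector $v_H$ of that root is killed by the row $(3,12t^2)$ of $g$, and it is orthogonal to $(1,t)$. So
$4t^2=\rho\bar{t}$, where $\rho>0$ depends only on the inner product. Then $t^3=(\rho/4)^3$ for all three
roots, and so $c=0$.

(ii) Let the roots of weight 1 be $x=0$ and $y=0$. The parallel 1-forms for the Levi-Civita connection are
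the solutions of the Fuchsian system $D\omega=\omega A/2$, whose residues have eigenvalues $0$ and $m/2$.
The monodromy lies in $O(2,\C)$. So it is trivial around a root of weight 2, and a reflection around a root
of weight 1. A suitable product of loops around the five roots is a circle $e^{i\theta}p$, which has trivial
monodromy because $A_E/2=2$. So the two reflections are equal.

Thus there is a parallel form $\omega\neq 0$ which changes sign around $x=0$ and $y=0$, and is holomorphic
along the other three roots. It is the differential of the homogeneous function $q=\omega(E)/3$ of degree 3.
Near $x=0$, $\omega$ is $x^{1/2}$ times a holomorphic form whose leading term is proportional to $dx$. So
$q=O(x^{3/2})$, and likewise $q=O(y^{3/2})$. Therefore $q$ is a constant multiple of $(xy)^{3/2}$.

Along a root $H$ of weight 2, spanned by $(t,1)$, the form $\omega A$ has no pole. So $\omega(v_H)=0$ on $H$,
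which means that $v_H$ is proportional to $(t,-1)$. If $(h_{ij})$ is the matrix of the inner product,
orthogonality of these two vectors says that $|t|^2=h_{22}/h_{11}$ and that $h_{12}t$ is real. This holds for
three different values of $t$, and so $h_{12}=0$. \qed

\section{The Hessian of a smooth plane curve}
\label{plane}

In this section and the next, $f$ is a nonsingular flat ternary form which is not a direct sum. We view its
hyperplanes as lines in $\P^2$, meeting in double and multiple points. For a multiple point $L$, let $\nu_L$ be
the number of lines through $L$. Section \ref{binary} applies to $f_L$, so that $\nu_L\geq 4$ and $m_L\geq 2$.
We call $L$ {\it quartic} if $m_L=2$, or equivalently $\nu_L=4$.

Let $H$ be a line of weight $m$. The {\it neighbors} of $H$ are the lines that meet it in a double point. Let
$e=e_H$ be the number of neighbors, $\delta=\delta_H$ their total weight, and $s=s_H$ the number of multiple
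points on $H$. All the neighbors pass through the point $v_H$, which we call the {\it pole} of $H$.

\begin{lemma}
\label{count}
For each line $H$, we have $d-2=(s-1)m+\delta$ and
\begin{equation}
\label{delta}
\delta-2m=\sum_{L}(m_L-2m),
\end{equation}
summed over the multiple points on $H$. Also, $\delta\leq 2s-4$ and $m\leq 3$. If $m\geq 2$, then $e\geq 4$. In
all cases, $\delta\geq 2$ and $s\geq 3$.
\end{lemma}

{\bf Proof. }By Lemma \ref{restrict}, the degrees of $u$ and $\Hess(f_0)$ give that $\sum(m_L-m)=d-2-m$ and
$\sum m_L+\delta=2(d-2)$. These imply the two equalities. Since $m$ and all the $m_L$ are less than $d-2$, we
also get that $s\geq 2$, and so $\Hess(u)\neq 0$.

At a multiple point $L$, the form $\Hess(u)$ vanishes to order at least $2(m_L-m)-2$. If $H'$ is a neighbor of
weight $m'$, then $v_{H'}\in H$ and $v_H\in H'$. So $\d u/\d v_{H'}$ is divisible by $\ell_{H'}^{m'+1}$, and
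$\Hess(u)$ vanishes to order at least $m'$ at $H\cap H'$. Since $\Hess(u)$ has degree $2\sum(m_L-m)-4$, we find
that $\delta\leq 2s-4$.

The weights of $f_0$ are less than $d-2$, so Lemma \ref{plucker} applies to $f_0$. It gives that
$2(s+e)\geq(s-1)m+\delta+6$. Since $e\leq\delta$, it follows that
$$(s-1)(m-2)+4\leq e\leq 2s-4.$$
So $m\leq 3$, and $e\geq 4$ if $m\geq 2$. If $m=1$, then $\delta\geq 2$ by (\ref{delta}). \qed

\begin{lemma}
\label{herm}
There is a Hermitian inner product on $\C^3$ such that $v_H$ is orthogonal to $H$ for every line $H$.
\end{lemma}

{\bf Proof. }The total weight of the lines is $3(d-2)$. By Lemma \ref{restrict}, each line has weight less than
$d-2$, and the lines through any point have total weight less than $2(d-2)$. So the weighted set of lines is
stable for $SL(3)$ (\cite{GIT}, Chapter 3). By the Kempf--Ness theorem \cite{KN}, there is an inner product such
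that $\sum m_H\Pi_H=d-2$, where $\Pi_H$ is the orthogonal projection onto $H^\perp$. We will show that $P_H=\Pi_H$.

Given operators $T_H$, put $T=\sum m_HT_H$ and $T_L=\sum_{H\ni L}m_HT_H$. Any two lines meet in one point. So, for
any bilinear or Hermitian pairing on operators,
\begin{equation}
\label{group}
(T,T)=\sum_L(T_L,T_L)-\sum_H(s_H+e_H-1)m_H^2(T_H,T_H),
\end{equation}
where $L$ runs over the double and multiple points. Use the pairing $\tr(TT')$, first for $T_H=P_H$ and then for
$T_H=\Pi_H$. By (\ref{sum}), we get that $\sum_L\tr R_L^2=\sum_L\tr\Pi_L^2$. At a double point,
$\tr\Pi_L^2\geq m_H^2+m_{H'}^2=\tr R_L^2$. At a multiple point, $\Pi_L$ is Hermitian of rank 2 and trace $2m_L$, so
$\tr\Pi_L^2\geq 2m_L^2=\tr R_L^2$. So equality holds everywhere. That is, neighbors have orthogonal normal vectors,
and at a multiple point $\Pi_L$ is $m_L$ times the orthogonal projection onto $L^\perp$.

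Scale so that $\ell_H=\langle\cdot,n_H\rangle$ for a unit vector $n_H$, and write $v_H=n_H+w_H$ with $w_H\in H$. If
$L=H\cap H'$ is a double point, then $v_H$ and $n_H$ both lie in $H'$, and so $w_H\in L$. If $L$ is a multiple point,
spanned by a unit vector $p_L$, then $R_L/m_L$ and $\Pi_L/m_L$ are projections with the same kernel $L$. So
\begin{equation}
\label{diff}
R_L-\Pi_L=\sum_{H\ni L}m_H\,w_H\otimes\ell_H=m_L\,p_L\otimes\lambda_L
\end{equation}
for a linear form $\lambda_L$ vanishing on $L$. Since $R_Lv_H=m_Lv_H$, we have
$\langle w_H,p_L\rangle=\lambda_L(n_H)+\lambda_L(w_H)$. Applying $\lambda_L$ to (\ref{diff}) gives that
$\sum m_H\lambda_L(w_H)\ell_H=0$, and hence $\sum m_H\lambda_L(w_H)\overline{\lambda_L(n_H)}=0$. Therefore
\begin{equation}
\label{h1}
\sum_{H\ni L}m_H|\langle w_H,p_L\rangle|^2=m_L|\lambda_L|^2+\sum_{H\ni L}m_H|\lambda_L(w_H)|^2.
\end{equation}
From here on, $L$ runs over multiple points only. Next, $w_H$ lies in $H$ and in all its neighbors, and so
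$$(d-2)|w_H|^2=\sum_{H'}m_{H'}|\ell_{H'}(w_H)|^2=\sum_{L\in H}m_L\big(|w_H|^2-|\langle w_H,p_L\rangle|^2\big).$$
Since $\sum_{L\in H}m_L=d-2+(s_H-1)m_H$, this says that
\begin{equation}
\label{h2}
\sum_{L\in H}m_L|\langle w_H,p_L\rangle|^2=(s_H-1)m_H|w_H|^2.
\end{equation}
Finally, apply (\ref{group}) to $T_H=w_H\otimes\ell_H$ and the pairing $\tr(TT'^*)$. Here $T=0$, and $T_H$ is
orthogonal to $T_{H'}$ for neighbors $H$ and $H'$. We get that
\begin{equation}
\label{h3}
\sum_Lm_L^2|\lambda_L|^2=\sum_H(s_H-1)m_H^2|w_H|^2.
\end{equation}
Add the equations (\ref{h1}) with coefficients $m_L$, and the equations (\ref{h2}) with coefficients $m_H$. The left
sides agree. By (\ref{h3}), it follows that $\lambda_L(w_H)=0$ whenever $L\in H$.

If $\lambda_L=0$, then $w_H$ is orthogonal to $L$ for all $H\ni L$. If $\lambda_L\neq 0$, then $w_H\in L$ for every
$H\ni L$ other than $\ker\lambda_L$, and hence for that one as well, by (\ref{diff}). Thus each multiple point on $H$
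either contains $w_H$ or is orthogonal to it. For a nonzero vector in the 2-dimensional space $H$, this can happen for
at most two points. Since $s_H\geq 3$, we conclude that $w_H=0$. \qed

We fix this inner product. Different lines have different poles, and $v_H\in H'$ if and only if $v_{H'}\in H$. Also,
$N_L=L^\perp$, and Lemma \ref{small} applies to every $f_L$.

\section{Smooth plane curves with vanishing Clebsch covariant}
\label{smooth}

We keep the notation of section \ref{plane}. A line $H$ of weight 1 is {\it symmetric} if $f$ is invariant under the
reflection of order 3 with mirror $H$ and eigenvector $v_H$. Our aim is to show that all lines of weight 1 are
symmetric. For such a line, let $t$ be the number of multiple points on it which are not quartic. By (\ref{delta}),
\begin{equation}
\label{one}
\delta-2=\sum_{L\in H}(m_L-2),
\end{equation}
in which every term is nonnegative. In particular, $t\leq\delta-2$.

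\begin{lemma}
\label{symm}
A line of weight 1 with $s\geq 2t-1$ is symmetric. A symmetric line contains no multiple point with $m_L=3$.
\end{lemma}

{\bf Proof. }Write $f=f_0+z^3u+\cdots$ as in (\ref{exp1}), and let $B=B_{f_0}$. If the line is not symmetric, let
$z^c\psi(x,y)$ be the first nonzero term with $c$ not a multiple of 3, and put $k=c-3\geq 1$. The terms of $f$ with
exponent a multiple of 3 contribute by themselves only exponents congruent to 2 modulo 3 to $S(f)$. So, by
(\ref{clebsch}), the vanishing of the coefficient of $z^{c-1}$ in $S(f)$ says that
$$2uB(\psi)+(c-1)(c-2)\psi B(u)-4(c-1)B(u,\psi)=0.$$
By (\ref{ode}), $uB(u)=2B(u,u)$. The two equations together say that $B(\chi)=0$ for $\chi=\psi/u^{c-1}$. The degree
$j$ of $\chi$ satisfies $j-1=-(c-2)(d-2)$. By Lemma \ref{plucker}(ii), the order of $\chi$ at a multiple point $L$ is
$0$ or $1-(c-2)m_L$. Let $\mu_L=m_L-1$ be the order of $u$ at $L$. Then the order of $\psi$ at $L$ is $(k+2)\mu_L$ or
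$\mu_L-k$.

At a quartic point, $\mu_L=1$. There the second value could only occur with $k=1$ and $\psi(L)\neq 0$. But then $z^4$
would occur in $f_L$, contrary to Lemma \ref{small}(i). So $\psi$ has order $\mu_L+k+1$ at each quartic point, and
order at least $\mu_L-k$ at the other multiple points. Since $\psi$ has degree $\sum\mu_L-k$, we find that
$$(s-t)(k+1)\leq(t-1)k.$$
If $s-t\geq t-1$, this forces $s=t=1$, whereas $s\geq 3$. This proves the first statement.

On a symmetric line, each $f_L$ involves only powers of $z^3$. If $m_L=3$, then $f_L$ is equivalent to $y^5+z^3y^2$,
which is singular. \qed

\begin{lemma}
\label{gap}
If the pole of a line is not a multiple point, then $m=1$ and $\delta=2$. Every line of weight 1 has $\delta=2$ or
$\delta\geq 6$.
\end{lemma}

{\bf Proof. }Suppose that $v_H$ is not a multiple point. Then $e\leq 2$, and so $m=1$ by Lemma \ref{count}. If $e=1$,
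then $\delta\leq 3$. If $e=2$, then the neighbors $H'$ and $H''$ meet in the double point $v_H$. So the pole of $H'$ is
the double point $H\cap H''$, and $H'$ has weight 1. The same goes for $H''$, and so $\delta=2$.

It remains to exclude lines of weight 1 with $3\leq\delta\leq 5$. Such a line $H$ has $s\geq\delta/2+2$ and
$t\leq\delta-2$, so it is symmetric by Lemma \ref{symm}. By that lemma and (\ref{one}), $\delta$ is 4 or 5, and $H$ has
exactly one multiple point which is not quartic, with $m_L=\delta$. By the first paragraph, $v_H$ is a multiple point.

The lines through $v_H$ are the neighbors of $H$, and the lines joining $v_H$ to those multiple points $L\in H$ for which
$y=0$ is a root of $\Hess(f_L)$, in adapted coordinates $(z,y)$. The possible forms $f_L$ are
$$y^4+z^3y,\qquad y^6+z^3y^3+cz^6,\qquad y^7+z^3y^4+cz^6y,$$
with $c\neq 0$ by nonsingularity. For the first and third, $y=0$ is not a root of the Hessian. For the second, it is a
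simple root. So the total weight of the lines through $v_H$ is 5, whether $\delta$ is 4 or 5. But that total is the even
number $2m_{v_H}$. \qed

Define $\gamma(L)=m_L(\nu_L-4)\geq 0$ for a multiple point $L$, and $\gamma(L)=0$ for any other point of $\P^2$. The
{\it type} of a multiple point is the list of weights of the lines through it.

\begin{lemma}
\label{key}
Every line $H$ satisfies $\delta-2m\leq\gamma(v_H)$. If equality holds, then either $\gamma(v_H)=0$ and $\delta=2m$, or
else $v_H$ has type $(2,2,2,1,1)$, $m=1$ and $\delta=6$.
\end{lemma}

{\bf Proof. }By Lemma \ref{gap}, we can assume that $L=v_H$ is a multiple point. Then $\delta\leq 2m_L$, which gives strict
inequality if $\nu_L\geq 6$. By Lemma \ref{plucker}, three types remain.

If $L$ is quartic, then $\delta\leq 4$. So $\delta\leq 2m$, by Lemma \ref{gap} in the case $m=1$.

Suppose that $L$ has type $(2,2,2,1,1)$, so that $\gamma(L)=4$. Let $H_1$ and $H_2$ be the lines of weight 1 through $L$. By
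Lemma \ref{small}(ii), the pole of $H_1$ lies on $H_2$, so it is the point $H\cap H_2$. By (\ref{one}), $\delta_{H_1}\geq 4$,
and so that point is multiple by Lemma \ref{gap}. Thus $H_2$ is not a neighbor of $H$, and likewise $H_1$ is not. So
$\delta\leq 6$, as we want.

Suppose that $L$ has type $(2,1,1,1,1)$, so that $\gamma(L)=3$ and $\delta\leq 6$. By Lemma \ref{gap}, the inequality is
strict unless $m=1$ and $\delta=6$. We exclude that case. In it, all five lines through $L$ are neighbors of $H$. Both $u$ and
the quintic $f_L$ are forms on $H=N_L$. Their Jacobian has degree $\deg u+3$. It vanishes to order at least $m'+1$ at the point
where a neighbor of weight $m'$ meets $H$, which gives 11 zeros. It also has at least $\deg u-s$ zeros at the roots of $u$. If
the Jacobian were identically zero, then $u$ would have five roots of equal multiplicity, and the sum (\ref{one}), which is 4,
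would be a multiple of 5. So $s\geq 8$. Since $t\leq 4$, the line $H$ is symmetric.

The four neighbors of weight 1 pass through $L$, so by (\ref{one}) and Lemma \ref{gap} each of them has $\delta\geq 6$. Their
poles are therefore four different multiple points $L'$ on $H$ with $m_{L'}\geq 3$. Since $H$ is symmetric, $m_{L'}\geq 4$.
Then the sum (\ref{one}) is at least 8, a contradiction. \qed

\medskip
{\bf Proof of Theorem \ref{ternary} for nonsingular forms. }We can assume that $f$ is not a direct sum. Add the equations
(\ref{delta}) for all lines. A multiple point $L$ contributes $\nu_Lm_L-4m_L$, and so
$$\sum_H(\delta_H-2m_H)=\sum_L\gamma(L).$$
Different lines have different poles. So equality holds in Lemma \ref{key} for every line, and every point with $\gamma(L)>0$
is a pole. Thus every multiple point is quartic or of type $(2,2,2,1,1)$. In particular, there are lines of weight 1. Each of
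them has either $\delta=2$, $t=0$, $s\geq 3$, or else $\delta=6$, $t=2$, $s\geq 5$. So it is symmetric, and it contains at least
three quartic points.

Let $G$ be the group generated by the reflections of order 3 in the lines of weight 1. It is unitary, and finite by Lemma
\ref{localize}. Take a line $H$ of weight 1, and lines $H'$, $H''\neq H$ through two different quartic points on it. The three
poles form a basis, and neither $v_{H'}$ nor $v_{H''}$ is orthogonal to $v_H$, by Lemma \ref{small}(i). So $G$ is irreducible,
and we can assume that $G=G_{25}$.

Since $G$ permutes the lines of weight 1, they are exactly the 12 mirrors, and the quartic points are the points on four mirrors.
So $s-t=3$ for each mirror. By Lemma \ref{count}, $d=s+\delta+1$, which is 6 if $\delta=2$ and 12 if $\delta=6$. If $d=6$, then
the invariant $f$ is a multiple of $F_6$. If $d=12$, then $f=aF_6^2+bC_{12}$, and there is a point $L$ of type $(2,2,2,1,1)$. It
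lies on exactly two mirrors, so we can take it to be $(1,0,0)$. Since $f_L$ has degree 6, the coefficient $4b-20a$ of $x^9y^3$ in
$f$ is zero. So $f$ is a multiple of $F_{12}$. \qed

\section{Nonsingular forms in any number of variables}
\label{higher}

Restriction and localization now reduce the general case to that of plane curves.

\medskip
{\bf Proof of Theorem \ref{all}. }A direct sum is nonsingular and flat if and only if its summands are. By Lemma \ref{examples}
and Theorem \ref{ternary}, it remains to show that a nonsingular flat form $f$ in $n\geq 4$ variables which is not a direct sum is
equivalent to $W_{12}$.

Every connected intersection $K\neq 0$ contains a connected intersection of one less dimension. Indeed, choose $H'\not\supset K$
adjacent to a hyperplane containing $K$. Suppose that some $H''\supset K\cap H'$ lay in a different component of the graph of
$K\cap H'$ from $H'$. By Lemma \ref{localize}(i), $v_{H''}$ would lie in $K\cap H'\subset H''$, which is impossible.

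Let $K$ be a connected intersection of codimension 3. By Theorem \ref{ternary}, $f_K$ is equivalent to $F_6$ or $F_{12}$. We claim
that it is $F_6$. By localizing at a connected intersection of codimension 4 inside $K$, we can assume that $n=4$. The restriction
of $f$ to any of its hyperplanes is a nonsingular flat ternary form, whose weights are less than $d-2$ by Lemma \ref{restrict}. So
it is not a direct sum, and $d$ is 6 or 12. Since $f_K$ has degree less than $d$, the claim follows. We also see that $d=12$ when
$n=4$.

Thus every hyperplane $H$ has weight 1, and every multiple intersection of codimension 2 looks like a multiple point of $F_6$. Let
$r$ be the reflection of order 3 with mirror $H$ and eigenvector $v_H$. If $H\cap H'$ is double, then $r$ fixes $H'$ and $v_{H'}$.
If it is multiple, then $r$ permutes the other three hyperplanes containing it, along with their projections $P_{H'}$. So $r$
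preserves $A$. It follows that $\psi=f\circ r-f$ satisfies the linear equation (\ref{euler}), with the product defined by $f$. By
(\ref{exp1}), $\psi$ vanishes on $H$ to order $k\geq 4$. If $\psi\neq 0$, the leading term of (\ref{euler}) for $X=Y=v_H$ gives that
$(d-2)(k-1)=d-1$, which is impossible. So $r$ preserves $f$.

These reflections generate a finite group. An invariant subspace must, for each $H$, either contain $v_H$ or lie in $H$. For adjacent
hyperplanes we have $v_H\notin H'$, as in $F_6$. Since the graph is connected, the group is irreducible. So it is $G_{32}$. Then
$n=4$ and $d=12$, and $f$ is a multiple of $W_{12}$. \qed

The proof also shows that the restriction of $W_{12}$ to a mirror is equivalent to $F_{12}$.

\section{Singular forms on $\C^4$}

By Theorem \ref{ternary}, every singular flat form in three variables is a limit of direct sums. That fails in four variables, even
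if we allow finitely many exceptions. So Theorem \ref{all} does not extend to singular forms by taking closures.

\begin{lemma}
\label{four}
Let $q_1$ and $q_2$ be forms of degree $d-1$ in $x_1,x_2$ with nonzero Jacobian determinant. Then $f=y_1q_1+y_2q_2$ is flat. If the
four derivatives $\d q_i/\d x_j$ are linearly independent, as holds for general $q_1,q_2$ when $d\geq 5$, then $f$ is not a limit of
direct sums.
\end{lemma}

{\bf Proof. }Let $J$ be the Jacobian matrix and $\Gamma=J^{-1}dJ$. Since $\Gamma_E$ is a scalar and we are on $\C^2$, we have
$\Gamma\wedge\Gamma=0$, and hence $d\Gamma=0$. So the torsion-free connection $D+\Gamma/2$ on an open subset of $\C^2$ is flat. In
terms of $p=J^{T}y$, the Hessian metric of $f$ is
$$2\sum dp_i\,dx_i-\sum p_k\Gamma^k_{ij}\,dx_i\,dx_j.$$
This is the Riemann extension of that connection to the cotangent bundle, which does not depend on the coordinates \cite{PW}. In
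affine coordinates $t_i$ for the connection it is $2\sum dp_i\,dt_i$, and so it is flat.

For any form, consider the space of constant matrices $C$ such that $gC$ is symmetric (the center, in the sense of Harrison
\cite{Harrison}). For a direct sum it contains the two projections. So it has dimension at least 2 for any limit of direct sums. For
our $f$, write $C$ in $2\times 2$ blocks $C_{ij}$. At $y=0$, the condition says that $JC_{12}$ and $J^TC_{21}$ are symmetric and that
$JC_{11}=C_{22}^TJ$. Since the entries of $J$ are linearly independent, $C$ is a scalar. \qed

\end{document}
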